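# On the embedding capacity of flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cieliebak and Mohnke showed that the embedding capacity of the flat torus $(\mathbb R/2\pi\mathbb Z)^n$ into $\mathbb{CP}^n$ lies between $2(n+1)$ and $2(n+\sqrt n)$, and left its value open. We prove that it equals $2(n+\sqrt n)$ in every dimension. More generally, we decide when $T^n\times A$ embeds symplectically into $\mathbb{CP}^k\times\mathbb C^{n-k}$ or into $B^{2k}\times\mathbb C^{n-k}$, for every convex body $A$ with the symmetries of a cube. In dimension four we also compute, for arbitrary convex $A$, the infimum of the Lagrangian capacities of the convex toric domains into which $T^2\times A$ embeds. The proofs use no virtual techniques.

## 1 Introduction

### 1.1 Motivation

A Lagrangian submanifold $Q$ has a neighbourhood modelled on $T^*Q$, and one can ask how large this neighbourhood can be. Let $\mathbb{CP}^n(R)$ be projective space with lines of area $R$, and let $B^{2n}(R)=\{\pi|z|^2<R\}$ be the complement of a hyperplane in it. For a Riemannian manifold $(Q^n,g)$ with unit codisk bundle $D^*(Q,g)$, Cieliebak and Mohnke [CM18] define the **embedding capacity**
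$$c^{\mathbb{CP}^n}(Q,g):=\inf\{s>0\mid D^*(Q,g)\text{ embeds symplectically into }\mathbb{CP}^n(s\pi)\}.$$

**Theorem** ([CM18, Theorem 1.22]). *If $(Q,g)$ has nonpositive curvature and its shortest closed geodesic has length $\ell_{\min}$, then $c^{\mathbb{CP}^n}(Q,g)\ge (n+1)\ell_{\min}/\pi$.*

They test this estimate on the square torus. Together with an explicit embedding, it gives
$$2(n+1)\le c^{\mathbb{CP}^n}\big((\mathbb R/2\pi\mathbb Z)^n\big)\le 2(n+\sqrt n),\tag{1}$$
and they observe that the gap suggests that the lower bound may not be sharp. Our goal is to close this gap.

**Theorem 4.4.** *For every $n\geq 1$,*
$$c^{\mathbb{CP}^n}\big((\mathbb R/2\pi\mathbb Z)^n\big)=2(n+\sqrt n).$$

For $n=2$, with the ball as target, the answer can be read off from Hutchings' computation of the ECH capacities of flat codisk bundles [Hut11]. See [ZZ26] for recent work on these four-dimensional domains. For $n\ge3$ we know of no earlier improvement of (1). The work on the Lagrangian capacity in [Per22, Fai25, FL26] concerns the minimal area of a torus, rather than the size of its neighbourhood. The Gutt–Hutchings capacities [GH18] of the codisk bundle do not apply, because its embeddings into a ball are never exact.

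### 1.2 Main results

Let $T^n=\mathbb R^n/\mathbb Z^n$. A **body** is a nonempty bounded open convex set $A\subset\mathbb R^n$, and its **support function** is $h_A(v)=\sup_{p\in A}\langle p,v\rangle$. We equip $T^n\times A$ with the form $\sum dp_i\wedge d\theta_i$.

A finite sequence in $\mathbb Z^n$ is a **minimal zero-sum sequence** if its sum is zero and no nonempty proper subfamily has sum zero. Define
$$\sigma_k(A):=\min\Big\{\sum_{i=0}^k h_A(v_i)\ \Big|\ (v_0,\dots,v_k)\text{ is a minimal zero-sum sequence}\Big\}.$$
Our obstruction is the following, where $\tilde{\mathfrak g}_k$ is the McDuff–Siegel capacity of Definition 2.3.

**Theorem 3.5.** *Let $A\subset\mathbb R^n$ be a body.*

1. *If $T^n\times A$ embeds symplectically into $\mathbb{CP}^k(R)\times\mathbb C^{n-k}$, then $R\ge\sigma_k(A)$.*
2. *If it embeds symplectically into the interior of a nondegenerate Liouville domain $X^{2n}$, then $\tilde{\mathfrak g}_k(X)\ge\sigma_k(A)$.*

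The proof starts from the mechanism behind Pereira's inequality $c_L(X)\le\tilde{\mathfrak g}_k(X)/k$ for the Lagrangian capacity [Per22, Section 3.4], which goes back to [CM18]. A curve with contact order $k$ at a point of a Lagrangian torus breaks, under neck stretching, into at least $k+1$ branches. Those papers average the areas of the branches. We keep track of their boundary classes as well.

These classes form a *minimal* zero-sum sequence, since otherwise some branches would close up to a cycle of impossible area. In the square lattice, minimality prevents all the classes from being short. This is the source of the term $\sqrt n$.

Call $A$ **symmetric** if it is invariant under permutations and sign changes of the coordinates. In that case put $f_A(d)=h_A(e_1+\dots+e_d)$.

**Theorem 4.3.** *Let $A$ be symmetric and $1\le k\le n$. The following are equivalent.*

1. *$T^n\times A$ embeds symplectically into $B^{2k}(R)\times\mathbb C^{n-k}$.*
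2. *$T^n\times A$ embeds symplectically into $\mathbb{CP}^k(R)\times\mathbb C^{n-k}$.*
3. *$R\ge f_A(d_0)+\dots+f_A(d_k)$ for some positive integers with $d_0+\dots+d_k=2k$.*

*For the unit ball of $\ell^p$, condition 3 reads $R\ge k+k^{1/q}$, where $1/p+1/q=1$.*

Finally, letting $k\to\infty$ as in [Per22] gives a result for all planar bodies. Recall that the Lagrangian capacity of a four-dimensional convex toric domain $X_\Omega$ equals its diagonal $\delta_\Omega$ [Per22].

**Theorem 4.8.** *For every body $A\subset\mathbb R^2$, the infimum of $\delta_\Omega$ over the convex toric domains $X_\Omega\subset\mathbb C^2$ into which $T^2\times A$ embeds symplectically is*
$$\delta(A):=\inf\big\{t\,h_A(b_1)+(1-t)h_A(b_2)+h_A(-tb_1-(1-t)b_2)\big\},$$
*where $t\in[0,1]$ and $(b_1,b_2)$ runs over the bases of $\mathbb Z^2$.*

Two further ideas are borrowed. Lemma 3.3 is a version of Fukaya's trick, which Shelukhin, Tonkonog and Vianna use to bound Lagrangian flux [STV18]. Homological bookkeeping for the ends of a tangent line was used by Ganatra and Siegel to obstruct exact embeddings of divisor complements [GS20].

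### 1.3 Outline

In **Section 2** we recall the facts about tangency constraints and neck stretching that produce the $k+1$ branches. **Section 3** estimates the area of each branch and proves the obstruction. It also contains the embeddings which give our upper bounds. In **Section 4** we evaluate the obstruction and deduce the results above.

The case $n=1$ is a comparison of areas, so from now on $n\ge2$.

## 2 Preliminaries on holomorphic curves

### 2.1 Tangency constraints

Let $J$ be an almost complex structure which is integrable near a point $x$, and let $D=\{F=0\}$ be a germ of a smooth complex hypersurface through $x$. A $J$-holomorphic curve $u$ with a marked point $w$ has **contact order $k$** if $u(w)=x$ and $F\circ u$ vanishes to order at least $k$ at $w$.

**Lemma 2.1** ([CM18, Lemma 2.2]). *Let $g_0$ be a flat metric on $L=T^n$ and let $\ell_0>0$. There are metrics $g$ arbitrarily $C^2$-close to $g_0$ whose closed geodesics of length at most $\ell_0$ are noncontractible, nondegenerate and of Morse index at most $n-1$.*

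The proof chooses a generic metric in an open set. We may therefore assume that all closed geodesics of $g$ are nondegenerate.

**Lemma 2.2** ([CM18, Corollary 3.3]). *Let $g$ be as in Lemma 2.1. Fix $x\in T^*L$, an integrable germ of compatible almost complex structure at $x$, and a hypersurface germ $D$. Let $J$ be a generic compatible extension of the germ to $T^*L$ which is cylindrical at infinity. Then every nonconstant punctured $J$-holomorphic sphere which has contact order $k$, and is asymptotic to geodesics of length at most $\ell_0$, has at least $k+1$ punctures. The sphere need not be simple.*

**Definition 2.3** ([MS22, Definition 3.3.1], with one positive end). Let $X$ be a nondegenerate Liouville domain with completion $\hat X$, and fix $x\in\operatorname{int}X$ and $D$. Then
$$\tilde{\mathfrak g}_k(X):=\sup_J\inf_\gamma\mathcal A(\gamma).$$
Here $J$ is compatible, cylindrical at infinity, integrable near $x$, and makes $D$ complex. The infimum is over the actions of those Reeb orbits $\gamma$ to which some $J$-holomorphic plane of contact order $k$ is asymptotic.

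This number is independent of $x$ and $D$, scales like area, and is monotone under inclusions of star-shaped domains [MS22, Theorem 3.3.2]. It extends to degenerate domains by approximation.

A **convex toric domain** is a set $X_\Omega=\{z\mid\pi(|z_1|^2,\dots,|z_n|^2)\in\Omega\}$ such that the reflections of $\Omega$ in the coordinate hyperplanes form a compact convex set with nonempty interior. Its **diagonal** is $\delta_\Omega=\max\{t\mid(t,\dots,t)\in\Omega\}$.

**Proposition 2.4** ([MS22, Proposition 5.6.1] and [GH18, Lemma 1.19], as combined in [Per22]). *If $X_\Omega$ is a four-dimensional convex toric domain, then $\tilde{\mathfrak g}_k(X_\Omega)\le(k+1)\delta_\Omega$.*

We work with a $2n$-dimensional manifold $M$ and a number $a$ of one of two kinds.

- **Case I.** $M=\mathbb{CP}^k(R)\times M'$, where $M'$ is closed, possibly a point, and $\omega(H_2(M;\mathbb Z))\subset R\mathbb Z$. We put $a=R$ and $\tilde\omega=\omega$.
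- **Case II.** $M=\hat X$ for a nondegenerate Liouville domain $(X,\lambda)$ with $a=\tilde{\mathfrak g}_k(X)<\infty$. We put $\tilde\omega=d\lambda$ on $X$ and $\tilde\omega=d(\lambda|_{\partial X})$ on the cylindrical end. All tori and their neighbourhoods are taken in $\operatorname{int}X$.

In Case II the curves we need exist by definition. In Case I they come from the following product version of [CM18, Proposition 3.4].

**Lemma 2.5.** *In Case I, let $x\in M$. There are a compatible $J_0$, integrable near $x$, and a germ $D$ with the following property. For every compatible $J$ equal to $J_0$ near $x$, the class $\beta=[\mathbb{CP}^1\times\mathrm{pt}]$ contains a $J$-holomorphic sphere of contact order $k$.*

*Proof.* Take for $J_0$ the product of the standard structure with a compatible structure on $M'$ that is integrable near the relevant point. A $J_0$-sphere in class $\beta$ is constant in $M'$. The spheres through $x$ are therefore the lines through the origin of an affine chart $\mathbb C^k$. Their normal bundle is $\mathcal O(1)^{k-1}\oplus\mathcal O^{n-k}$, so they form a transversely cut out moduli space $\mathbb{CP}^{k-1}$.

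For $k\ge2$ let $F=F_1+\dots+F_{k-1}$, where $F_j$ is a generic homogeneous polynomial of degree $j$ on $\mathbb C^k$. The line with direction $w$ has contact order $k$ exactly when $F_1(w)=\dots=F_{k-1}(w)=0$. By Bézout's theorem there are $(k-1)!$ solutions, all transverse and positive. For $k=1$ there is one sphere and no tangency condition.

The class $\beta$ has the least positive area. Hence, for every $J$, its spheres are simple and cannot bubble. Simple curves with a tangency constraint are regular for generic $J$, and in generic paths, with $J$ fixed near $x$ (see [CM07, Section 6] and [CM18, Section 3]). The usual cobordism argument gives the signed count $(k-1)!$ for generic $J$. Compactness then gives a solution for every $J$. ∎

### 2.2 Neck stretching

Let $L\subset M$ be a Lagrangian torus and $U$ a neighbourhood of it. Choose a flat metric whose unit codisk bundle embeds into $\operatorname{int}U$. Perturb it as in Lemma 2.1 with $\ell_0=a$, keeping $D^*L\subset\operatorname{int}U$, and put $Y=\partial D^*L$.

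Fix $x\in L$ and a germ $D$, chosen as in Lemma 2.5 in Case I. Choose a compatible $J$ which is cylindrical near $Y$, has the required germ at $x$, and is generic on $D^*L$ in the sense of Lemma 2.2. Outside $U$ it may be prescribed freely, provided that it is cylindrical at infinity in Case II.

Stretching the neck along $Y$ gives compatible structures $J_t$. For each $t$ there is a curve of contact order $k$. It is a sphere in class $\beta$ in Case I. In Case II it is a plane asymptotic to an orbit $\gamma$ of action at most $a$, and we may assume that $\gamma$ is fixed along a sequence $t\to\infty$.

By SFT compactness [BEHWZ03, CM05], a subsequence converges to a genus zero building. Its levels lie in $T^*L$, in $\mathbb R\times Y$, in $M\setminus L$ and, in Case II, in $\mathbb R\times\partial X$. Its components are the vertices of a tree.

We call the components in $M\setminus L$ **outer**. Each outer component $u$ extends over its negative punctures to a surface with boundary on $L$. Put
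$$a(u):=\int u^*\tilde\omega,\qquad v(u):=-[\partial u]\in H_1(L;\mathbb Z).$$
The lower levels retract to $L$, so in Case I the outer components add up to $\beta$ in $H_2(M,L)$. In Case II we apply Stokes' theorem. This gives
$$\sum_u a(u)=a\ \text{ in Case I},\qquad\sum_u a(u)\le\mathcal A(\gamma)\le a\ \text{ in Case II}.\tag{2}$$

The next lemma is the argument of [CM18] and [Per22].

**Lemma 2.6.** *The building has no nodes. The component $C$ carrying the marked point lies in $T^*L$ and has at least $k+1$ punctures.*

*Proof.* A node would divide the building into two parts. There is only one marked point, so by stability neither part is constant. A nonconstant closed broken curve has positive area [CM18, Lemma 2.8]. In Case I both parts would have area at least $R$, which is impossible. In Case II the part not containing $\gamma$ would contradict exactness.

Thus $C$ is nonconstant. It passes through $x$, so it lies in $T^*L$, and it inherits contact order $k$ by smooth convergence near the marked point.

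The outer almost complex structure is cylindrical on $D^*L\setminus L$. By Stokes' theorem, the area of an outer component in this region is at least the total length of its limiting geodesics. The total action does not increase as we descend through the levels $\mathbb R\times Y$. By (2), the ends of $C$ therefore have length at most $a=\ell_0$, and Lemma 2.2 applies. ∎

## 3 Obstructions from zero-sum sequences

### 3.1 Zero-sum sequences and affine embeddings

The **cost** of a zero-sum sequence is $\sum_ih_A(v_i)$. Translating $A$ changes neither the cost nor the symplectomorphism type of $T^n\times A$. If $0\in A$, then $h_A(v)\ge c|v|$ for some $c>0$. Hence only finitely many sequences of a given length have cost below a given bound.

Replacing two terms of a minimal zero-sum sequence by their sum preserves minimality. It does not increase the cost, because $h_A$ is subadditive. Therefore
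$$\text{every minimal zero-sum sequence with at least $k+1$ terms has cost at least }\sigma_k(A).\tag{3}$$

**Definition 3.1.** For $k\le n$, a **$k$-superbase** is a zero-sum sequence $(v_0,\dots,v_k)$ such that $v_1,\dots,v_k$ extend to a basis of $\mathbb Z^n$. We write $\tau_k(A)$ for the least cost of a $k$-superbase.

A superbase is minimal, so $\sigma_k(A)\le\tau_k(A)$. Superbases give embeddings by the standard action-angle construction.

**Lemma 3.2.** *For every basis $b_1,\dots,b_n$ of $\mathbb Z^n$ there is a symplectic embedding $T^n\times A\to\mathbb C^n$ whose image satisfies*
$$\sum_jw_j\,\pi|z_j|^2<\sum_jw_jh_A(b_j)+h_A\Big(-\sum_jw_jb_j\Big)$$
*for all nonzero $w\in\mathbb R^n_{\ge0}$. In particular, $T^n\times A$ embeds into $B^{2k}(\tau_k(A))\times\mathbb C^{n-k}$.*

*Proof.* Put $x_j=h_A(b_j)-\langle p,b_j\rangle$, which is positive on $A$. Define angles $\theta'_j$ by $\theta=-\sum_j\theta'_jb_j$. Then $\sum dp_i\wedge d\theta_i=\sum dx_j\wedge d\theta'_j$, so $z_j=\sqrt{x_j/\pi}\,e^{2\pi i\theta'_j}$ is a symplectic embedding. The inequality follows from the definition of $h_A$ and the openness of $A$.

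For the last claim, extend the terms $v_1,\dots,v_k$ of an optimal superbase to a basis and take $w=e_1+\dots+e_k$. ∎

### 3.2 The area of an outer component

In this subsection and the next, $T^n\times A\subset M$, the barycentre of $A$ is $0$, and $L=T^n\times\{0\}$. We will stretch along a very small neighbourhood of $L$. The next lemma shows that the outer components still detect all of $A$.

**Lemma 3.3.** *For every $\varepsilon\in(0,1)$ there are a compact neighbourhood $U$ of $L$ and a compatible $J_A$ on $M$ with the following property. If the structure $J$ of Section 2.2 equals $J_A$ outside $U$, then every outer component satisfies*
$$a(u)\ge(1-\varepsilon)\,h_A(v(u)).$$

*Proof.* Let $\varphi(\xi)=\log\int_Ae^{\langle p,\xi\rangle}dp$ for $\xi\in\mathbb R^n$. Its Hessian is a covariance matrix, hence positive definite, and its gradient lies in $A$. For $y\in A$ the function $\varphi(\xi)-\langle y,\xi\rangle$ tends to $+\infty$ as $|\xi|\to\infty$. Thus $\nabla\varphi\colon\mathbb R^n\to A$ is a diffeomorphism, and $\nabla\varphi(0)=0$.

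In the coordinates $(\theta,\xi)$ given by $p=\nabla\varphi(\xi)$, we have $\omega=\sum\varphi_{ij}\,d\xi_j\wedge d\theta_i$. The structure $J_A\partial_{\xi_i}=\partial_{\theta_i}$ is compatible with $\omega$. For any smooth convex function $\psi$, the form $\sum\psi_{ij}\,d\xi_j\wedge d\theta_i$ is nonnegative on $J_A$-complex lines.

Put $U=\{|\xi|\le1\}$, and choose a finite set $S\subset A$ whose convex hull contains $(1-\varepsilon)A$. For $y\in S$ define
$$\psi_y(\xi)=\langle y,\xi\rangle+\chi\big(\varphi(\xi)-\langle y,\xi\rangle\big).$$
Here $\chi$ is smooth, convex and nondecreasing, constant on $(-\infty,K]$, and equal to the identity on $[K+2,\infty)$. We take $K$ larger than all the values of $\varphi(\xi)-\langle y,\xi\rangle$ with $|\xi|\le1$ and $y\in S$. Then $\psi_y$ is convex and has gradient $y$ on $U$. For some $\rho$, it equals $\varphi$ on $\{|\xi|\ge\rho\}$ for all $y\in S$. Extend $J_A$ from $\{|\xi|\le\rho\}$ to a compatible structure on $M$, cylindrical at infinity in Case II.

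The form $\lambda_y=\sum_i\partial_i(\varphi-\psi_y)\,d\theta_i$ has compact support and extends by zero to $M$. The form $\tilde\omega-d\lambda_y$ vanishes on $U$ and is nonnegative on $J_A$-complex lines elsewhere. Therefore
$$\begin{aligned}
a(u)&\ge\int u^*d\lambda_y&&[\text{since $u$ is $J_A$-holomorphic outside $U$}]\\
&=\int_{\partial u}\lambda_y&&[\text{by Stokes' theorem}]\\
&=\langle y,v(u)\rangle&&[\text{since }\lambda_y|_L=-\textstyle\sum y_i\,d\theta_i].
\end{aligned}$$
Now take the maximum over $y\in S$. ∎

### 3.3 The obstruction

**Proposition 3.4.** *For every $\varepsilon\in(0,1)$ there are a minimal zero-sum sequence $(v_0,\dots,v_m)$ with $m\ge k$ and numbers $a_i>0$ such that*
$$a_i\ge(1-\varepsilon)h_A(v_i),\qquad a_0+\dots+a_m\le a.$$
*In Case II there is also a linear function $\alpha\colon\mathbb R^n\to\mathbb R$ with $a_i=\alpha(v_i)$ for $i\ge1$.*

*Proof.* Stretch the neck with $U$ and $J$ as in Lemma 3.3. By Lemma 2.6, the component $C$ has $m+1\ge k+1$ punctures. Removing $C$ from the tree leaves branches $B_0,\dots,B_m$, one at each puncture. Every component in $\mathbb R\times Y$ has a positive puncture. Moving upwards from $C$, we thus find a nonconstant outer component in each branch.

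Let $a_i$ and $v_i$ be the sums of $a(u)$ and $v(u)$ over the outer components in $B_i$. Then $a_i>0$, and $\sum a_i\le a$ by (2). Lemma 3.3 and the subadditivity of $h_A$ give $a_i\ge(1-\varepsilon)h_A(v_i)$. The lower levels project to a chain in $L$ which bounds the negative ends of the outer components, so $\sum v_i=0$.

It remains to prove minimality. Suppose that $\sum_{i\in I}v_i=0$ for a nonempty proper subset $I\subset\{0,\dots,m\}$.

In Case I, the outer components in the branches $B_i$ with $i\in I$ define a class in $H_2(M,L;\mathbb Z)$ with zero boundary. This class comes from $H_2(M;\mathbb Z)$, so its area lies in $R\mathbb Z$. But its area is $\sum_{i\in I}a_i$, which lies strictly between $0$ and $R$. This is a contradiction.

In Case II, number the branches so that $B_0$ contains the positive end $\gamma$. An outer component with a positive puncture is joined to $\gamma$ through the upper levels, so it belongs to $B_0$. Put $\alpha(v)=-\int_v\lambda$ for $v\in H_1(L;\mathbb Z)$ and extend linearly. Stokes' theorem gives $a_i=\alpha(v_i)$ for $i\ge1$. After replacing $I$ by its complement if necessary, we have $0\notin I$. Then $0=\alpha(\sum_Iv_i)=\sum_Ia_i>0$, again a contradiction. ∎

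**Theorem 3.5.** *Let $A\subset\mathbb R^n$ be a body.*

1. *If $T^n\times A$ embeds symplectically into $\mathbb{CP}^k(R)\times\mathbb C^{n-k}$, or into a manifold $M$ as in Case I, then $R\ge\sigma_k(A)$.*
2. *If it embeds symplectically into the interior of a nondegenerate Liouville domain $X^{2n}$, then $\tilde{\mathfrak g}_k(X)\ge\sigma_k(A)$.*

*Proof.* Translate the barycentre of $A$ to $0$. In Cases I and II, Proposition 3.4 and (3) give $a\ge(1-\varepsilon)\sigma_k(A)$ for every $\varepsilon$.

Now suppose that the target is $\mathbb{CP}^k(R)\times\mathbb C^{n-k}$. For $0<s<1$ the image of $T^n\times sA$ is bounded. It therefore embeds into the product of $\mathbb{CP}^k(R)$ with $n-k$ square two-tori whose areas are large multiples of $R$. By Case I, $R\ge s\,\sigma_k(A)$. Let $s\to1$. ∎

## 4 Computations

### 4.1 Symmetric bodies

Throughout this subsection $A$ is symmetric. Then $h=h_A$ is a norm invariant under permutations and sign changes. We write $f=f_A$ and $|v|_1=\sum_j|v_j|$.

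**Lemma 4.1.** *If $v\in\mathbb Z^n$ and $1\le d\le\min(n,|v|_1)$, then $h(v)\ge f(d)$.*

*Proof.* By symmetry we may assume that the entries of $v$ are nonnegative. Lowering a positive entry by one does not increase $h$, because $h$ is convex and even in each coordinate. So we may assume that $|v|_1=d$.

If some entry $v_i$ is at least $2$, then some entry $v_j$ is zero, since $d\le n$. The vector $v-e_i+e_j$ lies on the segment joining $v$ to the vector obtained by exchanging these two entries. Hence $h(v-e_i+e_j)\le h(v)$. Repeating this step, we reach a vector with $d$ entries equal to $1$ and all others zero. ∎

**Proposition 4.2.** *For $1\le k\le n$,*
$$\sigma_k(A)=\tau_k(A)=\min\Big\{\sum_{i=0}^kf(d_i)\ \Big|\ d_i\in\mathbb Z_{\ge1},\ \sum_{i=0}^kd_i=2k\Big\}.$$

*Proof.* The integers in the formula satisfy $d_i\le k\le n$, so the right-hand side is defined. Call it $\mu$.

We first prove that $\sigma_k(A)\ge\mu$. Let $(v_0,\dots,v_k)$ be a minimal zero-sum sequence. Write each $v_i$ as a sum of $|v_i|_1$ vectors of the form $\pm e_j$. Since the total is zero, we can pair every occurrence of $e_j$ with an occurrence of $-e_j$. The two members of a pair belong to different terms of the sequence. Joining these terms by an edge defines a multigraph $G$ on $\{0,\dots,k\}$, in which the vertex $i$ has degree $|v_i|_1$.

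The terms in a connected component of $G$ have sum zero. By minimality, $G$ is connected. Choose a spanning tree and let $d_i$ be its degrees. Then $1\le d_i\le|v_i|_1$ and $\sum d_i=2k$. By Lemma 4.1,
$$\sum_ih(v_i)\ge\sum_if(d_i)\ge\mu.$$

We now prove that $\tau_k(A)\le\mu$. Any positive integers $d_0,\dots,d_k$ with sum $2k$ are the degrees of a tree. This follows by induction, removing a leaf and lowering by one a degree greater than $1$. Number the edges of such a tree by $1,\dots,k$ and orient them. Let $v_i\in\mathbb Z^k\subset\mathbb Z^n$ be the signed incidence vector of the vertex $i$. Then $\sum v_i=0$ and $h(v_i)=f(d_i)$.

Root the tree at $0$ and match each other vertex with the edge leading to its parent. If the vertices are ordered by distance from the root, the matrix of $v_1,\dots,v_k$ becomes triangular with diagonal entries $\pm1$. So the sequence is a $k$-superbase.

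The result follows since $\sigma_k(A)\le\tau_k(A)$. ∎

**Theorem 4.3.** *Let $A$ be symmetric and $1\le k\le n$. The following are equivalent.*

1. *$T^n\times A$ embeds symplectically into $B^{2k}(R)\times\mathbb C^{n-k}$.*
2. *$T^n\times A$ embeds symplectically into $\mathbb{CP}^k(R)\times\mathbb C^{n-k}$.*
3. *$R\ge f_A(d_0)+\dots+f_A(d_k)$ for some positive integers with $d_0+\dots+d_k=2k$.*

*For the unit ball of $\ell^p$, condition 3 reads $R\ge k+k^{1/q}$, where $1/p+1/q=1$.*

*Proof.* Condition 1 implies 2 by inclusion. Condition 2 implies 3 by Theorem 3.5 and Proposition 4.2. Condition 3 implies 1 by Proposition 4.2 and Lemma 3.2.

For the unit ball of $\ell^p$, the function $f(d)=d^{1/q}$ is concave. The case $k=1$ is immediate. For $k\ge2$,
$$\begin{aligned}
\sum_{i=0}^kf(d_i)&\ge\sum_{i=0}^k\Big(1+\frac{d_i-1}{k-1}\big(f(k)-1\big)\Big)&&[\text{by concavity on }[1,k]]\\
&=k+f(k)&&[\text{since }\textstyle\sum(d_i-1)=k-1].
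\end{aligned}$$
Equality holds for the degrees $(k,1,\dots,1)$. ∎

The optimal tree need not be a star. For the body with $h_A(v)=\max(|v|_\infty,|v|_1/2)$ and $k\ge3$, a path has cost $k+1$, whereas a star has cost $3k/2$.

**Theorem 4.4.** *For every $n\geq 1$, $\ c^{\mathbb{CP}^n}\big((\mathbb R/2\pi\mathbb Z)^n\big)=2(n+\sqrt n)$.*

*Proof.* Let $B\subset\mathbb R^n$ be the open Euclidean unit ball. Rescaling the angles identifies the interior of the unit codisk bundle with $T^n\times2\pi B$. By Theorem 4.3 with $k=n$ and $p=2$, this embeds into $\mathbb{CP}^n(s\pi)$ exactly when $s\pi\ge2\pi(n+\sqrt n)$. By scaling, passing to the closed bundle does not change the infimum. ∎

**Corollary 4.5.** *Let $k_1+\dots+k_r=n$. Then $T^n\times B$ embeds symplectically into $\prod_iB^{2k_i}(R_i)$ if and only if $R_i\ge k_i+\sqrt{k_i}$ for all $i$. It embeds into $\prod_i\mathbb{CP}^{k_i}(R)$ if and only if $R\ge k_i+\sqrt{k_i}$ for all $i$.*

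*Proof.* For necessity, apply Theorem 3.5(1) to each factor. For sufficiency, apply Lemma 3.2 to the standard basis, taking for $w$ the indicator vector of each block of coordinates. ∎

### 4.2 Other flat tori

The obstruction remains sharp without any symmetry if $A$ is close to a round ball. This covers all flat metrics near the square one.

**Proposition 4.6.** *There is $\eta=\eta(n)>0$ with the following property. If $(1-\eta)B\subset A\subset(1+\eta)B$ and $1\le k\le n$, then $T^n\times A$ embeds symplectically into $\mathbb{CP}^k(R)\times\mathbb C^{n-k}$ if and only if $R\ge\tau_k(A)$.*

*Proof.* For the body $B$, the estimates of Section 4.1 read
$$\sum|v_i|\ge\sum\sqrt{|v_i|_1}\ge\sum\sqrt{d_i}\ge k+\sqrt k.$$
Equality forces all entries of the $v_i$ to lie in $\{0,\pm1\}$, and it forces $|v_i|_1=d_i$. By strict concavity the degrees are $(k,1,\dots,1)$, up to order. The sequence thus consists of $k$ signed unit vectors in distinct coordinates and their negative sum. In particular, it is a superbase.

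The costs form a discrete set, so all other minimal zero-sum sequences with $k+1$ terms cost more by a definite amount. Passing from $B$ to $A$ multiplies each cost by a factor in $[1-\eta,1+\eta]$. For small $\eta$ it follows that $\sigma_k(A)=\tau_k(A)$. Now apply Theorem 3.5 and Lemma 3.2. ∎

**Remark 4.7.** We do not determine the embedding capacity of every flat torus. The sequence $(v,\dots,v,-nv)$ shows that $\sigma_n(A)\le n\,(h_A(v)+h_A(-v))$ for every nonzero $v\in\mathbb Z^n$. So for bodies of fixed width and large volume, the volume obstruction is stronger than ours.

On the other hand, the estimate of Cieliebak and Mohnke is attained by some flat tori. In the root lattice $A_n$, the shortest vectors $e_i-e_{i+1}$ with $i\in\mathbb Z/(n+1)$ form a superbase, and Lemma 3.2 gives a matching embedding.

### 4.3 Convex toric domains in dimension four

Here we use all contact orders, and no assumption on $A$ is needed.

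**Theorem 4.8.** *For every body $A\subset\mathbb R^2$, the infimum of $\delta_\Omega$ over the convex toric domains $X_\Omega\subset\mathbb C^2$ into which $T^2\times A$ embeds symplectically is $\delta(A)$.*

*Proof.* Let $(b_1,b_2)$ be a basis and $t\in(0,1)$, and let $c$ be the corresponding value of the expression defining $\delta(A)$. Lemma 3.2 embeds $T^2\times A$ into the ellipsoid
$$\{t\pi|z_1|^2+(1-t)\pi|z_2|^2\le c\},$$
whose diagonal is $c$. By continuity in $t$, the infimum is at most $\delta(A)$.

Conversely, suppose that $T^2\times A$ embeds into $X_\Omega$. The number $\delta(A)$ is translation invariant, so we may assume that $A$ has barycentre $0$. Fix $k\geq 1$ and $\varepsilon\in(0,1)$. Choose a nondegenerate star-shaped domain $X$ with $X_\Omega\subset\operatorname{int}X$ and $\tilde{\mathfrak g}_k(X)\le(1+\varepsilon)\tilde{\mathfrak g}_k(X_\Omega)$.

Apply Proposition 3.4 in Case II, and put $V=v_1+\dots+v_m=-v_0$. Let $\mathcal C$ be the cone spanned by $v_1,\dots,v_m$. Since $h_A$ is sublinear,
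$$\alpha\ge(1-\varepsilon)h_A\quad\text{on }\mathcal C.\tag{4}$$
In particular, $\mathcal C$ contains no line.

We claim that $V=w_1b_1+w_2b_2$ for some basis $(b_1,b_2)$ and integers $w_j\ge0$, where $w_1+w_2\ge k$ and $b_j\in\mathcal C$ whenever $w_j>0$. If $\mathcal C$ is a ray, take for $b_1$ its primitive generator and put $w_2=0$.

Otherwise, let $P$ be the convex hull of the nonzero lattice points of $\mathcal C$. The cones spanned by consecutive lattice points on the bounded edges of $P$ cover $\mathcal C$. Choose such a pair $b_1,b_2$ whose cone contains $V$. The triangle with vertices $0,b_1,b_2$ contains no other lattice point, so the pair is a basis. The linear function $\nu$ with $\nu(b_1)=\nu(b_2)=1$ is at least $1$ on $P$. Hence $w_1+w_2=\nu(V)\ge m\ge k$, which proves the claim.

We conclude that
$$\begin{aligned}
(1+\varepsilon)(k+1)\delta_\Omega&\ge\tilde{\mathfrak g}_k(X)&&[\text{by Proposition 2.4}]\\
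&\ge\alpha(V)+(1-\varepsilon)h_A(-V)&&[\text{by Proposition 3.4}]\\
&\ge(1-\varepsilon)\big(w_1h_A(b_1)+w_2h_A(b_2)+h_A(-V)\big)&&[\text{by (4)}]\\
&\ge(1-\varepsilon)\,k\,\delta(A)&&[\text{since }w_1+w_2\ge k].
\end{aligned}$$
Letting $\varepsilon\to0$ and $k\to\infty$ gives $\delta_\Omega\ge\delta(A)$. ∎
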